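# A short proof that the random asymmetric TSP can be solved exactly in quasi-polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bell and Frieze that the asymmetric travelling salesperson problem with i.i.d. costs can be solved exactly in time $e^{\log^{2+o(1)}n}$ with high probability. The algorithm branches once on the short cycles of the optimal assignment. It then lists assignments in order of cost until it meets a tour. The analysis replaces the optimal basis by a random mapping with independent coordinates, and it needs no earlier estimate for the random assignment problem or the random TSP.

## 1. Introduction

Let $C$ be an $n\times n$ matrix of i.i.d. non-negative costs with density $f$. An *assignment* is a permutation $\pi$ of $[n]$, and its cost is $c(\pi)=\sum_x C_{x,\pi(x)}$. A *tour* is a cyclic permutation, meaning one with a single cycle. Arithmetic operations on costs take unit time, and logarithms are natural. Put
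$$\lambda=\lceil\log\log n\rceil,\qquad L_1=\frac{\sqrt n}{\lambda\log^2 n}.$$

**Algorithm.**

1. Find an optimal assignment $g$. Call its cycles of length at most $L_1$ *short*. Let $\mathcal F$ consist of all sets obtained by choosing, for each short cycle, one entry $(x,y)$ with $x$ on that cycle and $y\ne g(x)$, with no two entries in the same column.
2. For each $F\in\mathcal F$, list the assignments containing $F$ in order of cost. Merge these lists, generating items only as needed, and return the first tour.

Every tour contains a member of $\mathcal F$, so the output is always optimal. Murty's algorithm [7] lists the assignments of a matrix in order of cost, in polynomial time per item.

**Theorem 1.** *Suppose that $f(x)=a+O(x)$ as $x\downarrow0$, where $a>0$. Then with high probability (w.h.p.) the algorithm runs in time*
$$\exp\big(O(\lambda^{11}\log^2n)\big)=e^{\log^{2+o(1)}n}.$$

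This contains the main theorem of Bell and Frieze [1]. Their condition (i) implies our hypothesis, and their conditions on the tail and on the maximum of $f$ are not needed.

**Previous work.** For uniform costs, Karp [5] proved that the optimal tour and the optimal assignment differ in cost by $o(1)$ w.h.p. Frieze and Sorkin [3] reduced this gap to $O(\log^2n/n)$ and deduced an exact algorithm with running time $e^{\tilde O(\sqrt n)}$. The bound $e^{\log^{2+o(1)}n}$ is stated in [1], which gives the only argument for it that I know.

**What is new.** The contribution is the proof, together with the simpler algorithm. The argument of [1] uses:

- the gap theorem and the diameter lemma of [3];
- large deviations for order statistics along alternating paths;
- negative association in uniform spanning trees;
- a special procedure for enumerating alternating cycles.

We use none of these. Apart from Murty's algorithm, we quote only textbook facts. Our proof also repairs the result, because one counting step in [1] does not hold as stated (Section 5).

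The proof consists of one proposition about random assignments and two lemmas about permutations. The proposition says that few assignments lie within about $n^{-3/2}\log^3n$ of the optimum, and that there are many disjoint cheap ways to alter the optimum. The lemmas show that, once the short cycles are broken, a few of these alterations produce a tour.

**Borrowed ideas.** That the optimal assignment is a uniform permutation is the starting point of Karp [5]. Enumerating near-optimal assignments is the strategy of [3] and [1]. The shortest-path change of variables in Section 2.1, and the reference law with independent exponential gaps, appear in Mordant's proof of a central limit theorem for the assignment problem [6]. We need only a crude inequality, which we prove. Lemma 5 is a standard kind of hook-character computation; see for example [2].

## 2. Near-optimal assignments

Throughout, $n$ is large and
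$$m=\lceil\lambda^8\log^4n\rceil,\quad h=\Big\lceil\frac{\sqrt n}{\lambda^5\log^2n}\Big\rceil,\quad \eta=\frac{\lambda^7}{hn},\quad \Delta=\frac{\lambda^{16}\log^3n}{n^{3/2}}.$$
Note that $mh^2\sim n/\lambda^2$. Permutations are composed from right to left.

**Proposition 2.** *Let $A$ be an $n\times n$ matrix of independent $\mathrm{Exp}(1)$ costs, with optimal assignment $M$. With probability at least $1-e^{-6\log^2n}$, the following hold.*

*(a) There are $u,v\in\mathbb R^n$ with $u_x+v_y\le A_{xy}$ for all $x,y$, with equality on $M$, and with $\max v-\min v=O(\log^2n/n)$.*

*(b) For every entry $e$, the cheapest assignment containing $e$ differs from $M$ in $O(\sqrt n\log n)$ rows and costs at most $c(M)+A_e+O(\log^2n/n)$.*

*(c) At most $\exp(\lambda^{11}\log^2n)$ assignments cost at most $c(M)+\Delta$.*

*(d) There are $2r$ disjoint cycles on the set of rows, called* blocks, *where $r=\Omega(m/\lambda)$. Half are even permutations and half are odd. Each block $\tau$ has length between $h$ and $O(\lambda h)$, and $c(M\tau)-c(M)=O(\lambda\eta)$.*

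The proof uses only the orders of magnitude of the parameters. It therefore applies, with the same parameters, to matrices of order $n-O(\log n)$.

By symmetry we may condition on $M$ being the identity. We regard an entry $(x,y)$ as an arc $x\to y$ on the vertex set $[n]$.

### 2.1 A model with independent rows

For $v\in\mathbb R^n$ and real $u$, put
$$Y(u)=\{y:u+v_y\ge0\},\qquad \Lambda(u)=\sum_y(u+v_y)^+,\qquad d_x=e^{-\Lambda(-v_x)}\le 1.$$
Thus $\Lambda'=|Y|$ almost everywhere. Generate a matrix as follows, and call the resulting law $\tilde{\mathbb P}$.

1. Set $v_1=0$, and draw $(v_2,\dots,v_n)$ with density $Z^{-1}\prod_xd_x=Z^{-1}\exp(-\sum_{x<y}|v_x-v_y|)$.
2. Given $v$, independently for each $x$, draw $u_x\ge-v_x$ with density $|Y(u)|e^{-\Lambda(u)}/d_x$. Then choose a *parent* $p(x)$ uniformly in $Y(u_x)$.
3. Take independent $\mathrm{Exp}(1)$ variables $\xi_{xy}$ for all $x,y$. Set $A_{xy}=u_x+v_y$ if $y\in\{x,p(x)\}$, and $A_{xy}=(u_x+v_y)^++\xi_{xy}$ otherwise.

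Let $\delta_l$ be the gap between the $l$th and $(l+1)$st largest coordinates of $v$. Then $\sum_{x<y}|v_x-v_y|=\sum_l l(n-l)\delta_l$. So the gaps are independent exponentials with rates $l(n-l)$, and
$$Z=n!\prod_{l=1}^{n-1}\frac1{l(n-l)}=\frac{n^2}{n!}.$$

Let $\mathcal T$ be the event that $p$ is a tree rooted at $1$, meaning that $p(1)=1$ and every orbit of $p$ reaches $1$.

**Lemma 3.** *For every measurable set $\mathcal E$ of matrices,*
$$\mathbb P(A\in\mathcal E\mid M=\mathrm{id})\le n^2\,\tilde{\mathbb P}(A\in\mathcal E,\ \mathcal T).$$

*Proof.* If the identity is optimal, the arc lengths $A_{xy}-A_{xx}$ admit no negative cycle. Let $-v_x$ be the distance from $x$ to $1$, let $p$ be a tree of shortest paths to $1$, and put $u_x=A_{xx}-v_x$. Then $A_{xy}\ge(u_x+v_y)^+$ for all $x,y$, and $A_{xy}=u_x+v_y$ for $y\in\{x,p(x)\}$. So $A$ has the form in step 3 for at least one tree $p$.

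For a fixed tree $p$, the coordinates are recovered from $A$ by
$$v_x=v_{p(x)}+A_{xx}-A_{x,p(x)},\qquad u_x=A_{xx}-v_x,\qquad \xi_{xy}=A_{xy}-(u_x+v_y)^+,$$
where $y\notin\{x,p(x)\}$. This change of variables has Jacobian $\pm1$. Hence the joint density of $(p,A)$ in the model is
$$Z^{-1}\prod_x\Big(e^{-\Lambda(u_x)}\prod_{y\notin\{x,p(x)\}}e^{-\xi_{xy}}\Big)=Z^{-1}\prod_{x,y}e^{-A_{xy}}.$$
Summing over trees gives $\mathbb P(A\in\mathcal E,\,M=\mathrm{id})\le Z\,\tilde{\mathbb P}(A\in\mathcal E,\mathcal T)$. Now multiply by $n!$. ∎

Call an event *negligible* if its $\tilde{\mathbb P}$-probability is $O(e^{-7\log^2n})$. It suffices to prove that (a)–(d) hold on $\mathcal T$ outside a negligible event. In (b) we need only treat row $1$, by symmetry and a union bound over rows.

For the rest of Section 2 we work in the model. The *reduced costs* $\bar A_{xy}=A_{xy}-u_x-v_y$ vanish for $y\in\{x,p(x)\}$ and are at least $\xi_{xy}$ otherwise. Every permutation $\tau$ satisfies $c(\tau)-c(\mathrm{id})=\sum_x\bar A_{x,\tau(x)}$.

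### 2.2 Two birthday estimates

Let $Q=\{y:d_y\ge1/2\}$. At the $i$th largest coordinate of $v$ we have $-\log d=\sum_{l<i}l\delta_l$, and $l\delta_l$ is exponential with rate $n-l$. For $i\ge2$ these sums are distributed as the order statistics of $n-1$ independent $\mathrm{Exp}(1)$ variables. Hence $|Q|-1\sim\mathrm{Bin}(n-1,1/2)$, and $|Q|<n/3$ is negligible. Except when proving (a), we condition on a $v$ with $|Q|\ge n/3$.

The parents are now independent, with
$$P_{xy}:=\tilde{\mathbb P}(p(x)=y)=\frac{\min(w_x,w_y)}{d_x},\qquad w_y=\int_{-v_y}^\infty e^{-\Lambda(u)}\,du .$$
In particular $d_x=\sum_z\min(w_x,w_z)$. Also $\sum_yw_y=\int\Lambda'e^{-\Lambda}=1$.

Call $x$ *open* if $Q\subseteq Y(u_x)$. This has probability $\min(1,\min_{y\in Q}d_y/d_x)\ge1/2$. Therefore
$$P_{xy}\ge\frac1{2n}\qquad\text{for all }x\text{ and all }y\in Q.\tag{1}$$

Consider a random sequence of $s\le n$ vertices in which each term, given the earlier ones, equals each $y\in Q$ with probability at least $1/(2n)$. We can generate it so that each term, independently with probability $1/6$, is a fresh uniform sample from $Q$. Except with probability $e^{-s/48}$, there are at least $s/12$ such samples. The usual birthday bound then gives, for an absolute constant $\kappa>0$,
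$$\tilde{\mathbb P}(\text{the $s$ terms are distinct})=O(e^{-\kappa s^2/n}).\tag{2}$$

We also need a bound in the other direction. A *walk* starts at a uniform vertex of $Q$. At each vertex $x$ it exposes $(u_x,p(x))$ and moves to $p(x)$. It stops on reaching a vertex that is already exposed. If a set $W$ was exposed beforehand, then
$$\tilde{\mathbb P}(\text{the walk exposes fewer than $t$ vertices})\le \frac{6t(|W|+t)}{n}.\tag{3}$$

To prove this, note that until it stops, the walk follows the Markov chain $(x_i)$ with transition matrix $P$. The initial law is at most $6d_y/n$ at each $y$. The measure $d$ is stationary, because $d_xP_{xy}$ is symmetric. So $x_i=y$ has probability at most $6d_y/n\le 6/n$ for all $i$ and $y$.

Next, $P_{xy}\le w_y/d_y$ for all $x$, because $d_x$ and $w_x/d_x$ are both non-decreasing functions of $w_x$. Hence, for $i<i'$, the event $x_i=x_{i'}$ has probability at most $\sum_y(6d_y/n)(w_y/d_y)=6/n$. A union bound gives (3).

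### 2.3 Proof of (a), (b) and (c)

**(a)** We have $\max v-\min v=\sum_l\delta_l$, and
$$\tilde{\mathbb E}\exp\Big(\frac n4\sum_l\delta_l\Big)=\prod_l\Big(1-\frac n{4l(n-l)}\Big)^{-1}\le\exp\Big(\sum_l\frac n{2l(n-l)}\Big)\le en.$$
So $\max v-\min v>32\log^2n/n$ is negligible.

**(b)** Let $e=(1,y)$ with $y\ne1$. On $\mathcal T$, the cycle $1\to y\to p(y)\to\dots\to1$ has total reduced cost $\bar A_{1y}$. It is therefore a cheapest assignment containing $e$. By (a),
$$\bar A_{1y}=A_{1y}-A_{11}+v_1-v_y\le A_e+O(\log^2n/n).$$
By (1) and (2), outside a negligible event every orbit of $p$ has $O(\sqrt n\log n)$ vertices.

**(c)** Let $\tau\neq\mathrm{id}$ move $s$ points, and suppose that exactly $q$ of these have $\tau(x)\ne p(x)$. On $\mathcal T$, deleting those $q$ arcs leaves $q\ge1$ disjoint paths that follow $p$ and cover the $s$ points.

A set of $q$ paths can be joined up in at most $q!$ ways. So the number of such $\tau$ is at most the number of ordered $q$-tuples of disjoint paths that follow $p$ and have $s$ vertices in total. The expected number of these tuples is
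$$\binom{s-1}{q-1}n^q\cdot O(e^{-\kappa s^2/n}).$$
Here we choose the path lengths and apply (2) to $q$ independent runs of the chain $P$, each started uniformly in $[n]$.

Given $u$ and $p$, the $q$ deleted arcs have total reduced cost at most $\Delta$ with probability at most $\Delta^q/q!$. Since $\binom{s-1}{q-1}\le s^q/q!$ and $\sum_q z^q/q!^2\le e^{2\sqrt z}$, the expected count on $\mathcal T$ is at most
$$1+\sum_{s\le n}O\big(e^{2\sqrt{sn\Delta}-\kappa s^2/n}\big)\le n\,e^{O(n\Delta^{2/3})}=e^{O(\lambda^{32/3}\log^2n)}.$$
Markov's inequality proves (c).

### 2.4 Proof of (d)

**Step 1: disjoint paths.** Run $56m$ walks in turn, each exposing at most $3h$ vertices. For a walk that exposes $3h$ vertices, define:

- its *entrances*, the vertices of $Q$ among its first $h$ vertices;
- its *base*, the $h$th vertex;
- its *exits*, the open vertices among its last $h$ vertices.

Call such a walk *good* if it has at least $h/20$ exits, at least $h/20$ entrances in even positions, and at least $h/20$ entrances in odd positions.

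A newly exposed vertex is open with probability at least $1/2$, and has its parent in $Q$ with probability at least $1/6$. By (3) and Chernoff's bound, each walk is good with probability $1-o(1)$, whatever happened before. So, except with probability $e^{-m}$, we obtain $28m$ disjoint good paths. Fix them, and condition on everything exposed so far.

**Step 2: links.** A *link* from a path $R$ to a different path $R'$ is a route of the following kind. It goes along $R$ from the base to an exit, and takes one arc of reduced cost at most $\eta$. It then follows $p$, through at most $h$ vertices outside all the $28m$ paths, to an entrance of $R'$. Finally it goes along $R'$ to the base. A link has between $h$ and $4h$ arcs, and total reduced cost at most $\eta$.

We claim that, outside a negligible event:

> $(*)$ For any disjoint sets $I,I'$ of $m$ paths each, there are links of both even and odd length from $I$ to $I'$.

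Fix $I$, $I'$ and a parity. The paths in $I$ have at least $mh/20$ exits. Each exit $x$ independently satisfies $\min_{y\in Q}\xi_{xy}\le\eta$ with probability at least $n\eta/4=\lambda^7/(4h)$. The minimising $y$ is uniform in $Q$ and independent of the minimum. Since $x$ is open, $\bar A_{xy}\le\xi_{xy}$. So, except with probability $e^{-\Omega(\lambda^7m)}$, we obtain $\lambda^6m$ arcs of reduced cost at most $\eta$ from exits of $I$, with independent uniform heads in $Q$.

Run a walk from each head in turn, exposing at most $t=\lfloor h/\lambda^3\rfloor$ vertices. Only $O(\lambda^3mh)$ vertices are ever exposed. By (3), each walk therefore exposes $t$ vertices with probability at least $1/2$.

By (1), at each newly exposed vertex there is probability at least $mh/(40n)$ that its parent is an entrance of $I'$ completing a link of the required parity. These events are disjoint for different steps of the walk. So each walk succeeds with conditional probability at least $tmh/(80n)=\Omega(\lambda^{-5})$. All the walks fail with probability at most $e^{-\Omega(\lambda m)}$. There are only $e^{O(m)}$ choices of $I$, $I'$ and the parity, which proves $(*)$.

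**Step 3: short cycles of links.** This step is deterministic. Consider the digraph whose nodes are the paths and whose arcs are the links, and put $\rho=\lceil\log_2 2m\rceil=O(\lambda)$.

Let $U$ be a set of $7m$ nodes. Call a node of $U$ *bad* if it reaches fewer than $2m$ nodes within $\rho$ steps inside $U$. We show that fewer than $m$ nodes are bad.

Suppose otherwise, and start with $X=\emptyset$. While $|X|<m$, take a bad node outside $X$ and grow out-balls $B_0\subseteq\dots\subseteq B_\rho$ from it in $U\setminus X$. Some $i$ has $|B_{i+1}|<2|B_i|$; add this $B_i$ to $X$. At the end $m\le|X|<3m$, and $X$ has at most $|X|$ out-neighbours in $U\setminus X$. Thus at least $m$ nodes of $U\setminus X$ receive no link from $X$, contrary to $(*)$. The same statement holds with all arcs reversed.

Now take disjoint sets $U,U'$ of $7m$ nodes. By $(*)$ there is a link $R'\to R$ such that $R$ reaches $2m$ nodes inside $U$, and $R'$ is reached from $2m$ nodes inside $U'$, all within $\rho$ steps. On each side, keep $m$ of these nodes whose routes have the same parity of total link length. By $(*)$ we can close a cycle of at most $2\rho+2$ links, and we can choose the parity of its total length.

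Remove such cycles repeatedly, alternating the parity, while at least $14m$ nodes remain. This gives $\Omega(m/\lambda)$ cycles of each parity, all node-disjoint. Links into different paths cannot meet outside the paths, because the orbit of a common vertex would enter the same path first for both. So these cycles of links are disjoint cycles on $[n]$, with the required signs, lengths and costs. This proves Proposition 2. ∎

## 3. Two lemmas on permutations

A permutation $\pi$ *induces* a permutation on any subset $W$, which sends $x$ to the first of $\pi x,\pi^2x,\dots$ that lies in $W$. The induced permutation has one cycle for each cycle of $\pi$ that meets $W$. Permutations of subsets are extended by the identity.

Let $\gamma$ be a permutation of a set $S$. Say that $\tau$ *opens* $\gamma$ if it moves a point of every cycle of $\gamma$, and sends every point of $S$ that it moves to a point outside $S$.

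**Lemma 4.** *Let $V$ be disjoint from $S$, and let $g$ be uniform on the set $\Omega$ of permutations of $V$ with no cycle of length at most $L$. Let $\tau$ be a fixed permutation of $S\cup V$ that opens $\gamma$ and moves at most $s$ points. For every set $\mathcal B$ of permutations of $V$,*
$$\mathbb P(\exists\beta\in\mathcal B:\ g\gamma\tau\beta\text{ is cyclic on }S\cup V)\ \ge\ \mathbb P(\exists\beta\in\mathcal B:\ g\beta\text{ is cyclic on }V)-\frac{2sL}{|V|-1}.$$

*Proof.* Let $\tau'$ be the permutation induced by $\gamma\tau$ on $V$. It moves at most $s$ points. The permutation $g\gamma\tau\beta$ has no cycle inside $S$, and it induces $g\tau'\beta$ on $V$. So it suffices to bound the total variation distance between $g\tau'$ and $g$ by $2sL/(|V|-1)$.

For a transposition $(x\,y)$, the distance between $g\cdot(x\,y)$ and $g$ equals $\mathbb P(g\cdot(x\,y)\notin\Omega)$. This event requires $y=g^ix$ for some $0<|i|\le L$, which by symmetry has probability at most $2L/(|V|-1)$. Write $\tau'$ as a product of at most $s$ transpositions and use the triangle inequality. ∎

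**Lemma 5.** *Let $\alpha$ be a permutation of $s$ points with $q=o(s)$ cycles. Let $\tau$ be uniform in a conjugacy class whose cycles all have length at least $\log^2s$. Then $\alpha\tau$ is cyclic with probability $(2+o(1))/s$ if $\operatorname{sgn}\tau=(-1)^{q-1}$, and with probability $0$ otherwise.*

*Proof.* The sign condition is clearly necessary, so assume it. Let $\chi_i$ be the character of the $i$th exterior power of the standard representation of the symmetric group. This representation is irreducible of degree $\binom{s-1}i$ [4, §3.2], and $\chi_{s-1-i}=\operatorname{sgn}\cdot\chi_i$. If $\pi$ has cycle lengths $\ell_1,\ell_2,\dots$, expanding the characteristic polynomial gives
$$\sum_i(-z)^i\chi_i(\pi)=\frac{\prod_j(1-z^{\ell_j})}{1-z}.\tag{4}$$
At $z=1$ this polynomial equals $s$ if $\pi$ is cyclic, and $0$ otherwise. By Schur's lemma, therefore,
$$s\,\mathbb P(\alpha\tau\text{ is cyclic})=\sum_{i=0}^{s-1}(-1)^i\chi_i(\alpha)\chi_i(\tau)\Big/\binom{s-1}i.$$
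The terms $i$ and $s-1-i$ are equal, and the term $i=0$ is $1$.

By (4), $|\chi_i(\pi)|$ is at most the number of sets of cycles of $\pi$ with total length at most $i$. Hence
$$|\chi_i(\alpha)|\le\sum_{j\le i}\binom qj\le\binom{q+i}i,\qquad |\chi_i(\tau)|\le(s+1)^{i/\log^2s}\le1.1^i.$$
For $1\le i\le s/2$, the $i$th term is thus at most $\big(1.1(q+i)/(s-1)\big)^i$ in absolute value. This is at most $0.7^i$, and it tends to $0$ for each fixed $i$. So these terms sum to $o(1)$. ∎

## 4. Proof of Theorem 1

We treat $\mathrm{Exp}(1)$ costs in Steps 1–4 and general costs in Step 5.

**Set-up.** Generate $C$ by $C_{x,\sigma(y)}=A_{xy}$, where $A$ has independent $\mathrm{Exp}(1)$ entries and $\sigma$ is an independent uniform permutation. An assignment $M'$ of $A$ corresponds to the assignment $\sigma M'$ of $C$. If $M$ is optimal for $A$, then $g=\sigma M$ is uniform and independent of $A$. We regard members of $\mathcal F$ as sets of entries of $A$. Then $\mathcal F$ depends only on $A$ and the short cycles.

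Put
$$k=\lceil2\log n\rceil,\qquad L_2=\sqrt n\log^2n,\qquad b=\lceil\lambda^2\log n\rceil.$$
We will use $rhL_1/n=\Omega(\lambda)$ and $hL_2/n\sim\lambda^{-5}$.

Call a cycle of $g$ *medium* if its length lies in $(L_1,L_2]$. Let $S_1$ and $S_2$ be the unions of the short and of the medium cycles. Let $V_1=[n]\setminus S_1$ and $V_2=V_1\setminus S_2$. A uniform permutation has on average $1/\ell$ cycles of length $\ell$, and $\mathbb E\,2^{\#\text{cycles}}=n+1$. By Markov's inequality, w.h.p.
$$g\text{ has at most $k$ cycles,}\quad\text{at most $\lambda^2$ are medium,}\quad |S_1|\le\lambda L_1,\quad |S_2|\le\lambda L_2.$$

For a set $F$ of at most $k$ entries in distinct rows and columns, let $M_F$ be the cheapest assignment containing $F$. There are at most $e^{5\log^2n}$ such sets. So w.h.p. Proposition 2 holds simultaneously for all the matrices obtained by deleting the rows and columns of such an $F$. For each $F$, fix a choice of blocks that depends only on $A$.

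By Chernoff's bound, w.h.p. every row has more than $k$ entries below $\log^2n/n$. Part (a) then gives
$$u_x+v_y\le\min_zA_{xz}+\max v-\min v=O(\log^2n/n)\quad\text{for all }x,y.\tag{5}$$
In particular, any assignment containing an entry $e$ costs at least $c(M)+A_e-O(\log^2n/n)$.

Let $M_1$ be the cheapest of the assignments $M_F$ with $F\in\mathcal F$. From now on, "blocks" means the blocks of this $M_F$. Both $M_1$ and its blocks are determined by $A$ and $g|_{S_1}$. Steps 1–3 prove:

> $(**)$ W.h.p. $\sigma M_1\beta$ is a tour for some product $\beta$ of at most $b+1+\lambda^2$ distinct blocks.

**Step 1: short cycles.** Choosing greedily gives an $F\in\mathcal F$ whose entries all cost at most $\log^2n/n$. Adding its entries one at a time and using (b), we get
$$c(M_1)\le c(M)+O(\log^3n/n).\tag{6}$$
Applying (b) in the same way to the set that defines $M_1$ shows that $\tau_1=M^{-1}M_1$ moves $O(\sqrt n\log^2n)$ points. Note that $\sigma M_1=g\tau_1$.

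By (5) and (6), every entry of $M_1$ costs $O(\log^3n/n)$. The expected number of entries this cheap is $O(n\log^3n)$. Given $A$ and $|S_1|\le\lambda L_1$, the set $S_1$ is uniform. It therefore contains two given distinct rows with probability at most $1/(n\log^4n)$. Hence w.h.p. no such cheap entry has the form $(x,M(y))$ with distinct $x,y\in S_1$. Since $\tau_1$ moves a point of each short cycle, it then opens $g|_{S_1}$.

For a fixed $F$, the probability that $S_1$ meets at least $r/2$ of the $2r$ blocks of $M_F$ is at most
$$4^r\,O(\lambda h|S_1|/n)^{r/2}\le e^{-r}.$$
Since $r\ge\log^4n$, we can take a union bound over $F$. So w.h.p. at least $r/2$ blocks of each sign lie in $V_1$. Discard the blocks that meet $S_1$.

Condition on $A$ and $g|_{S_1}$, and apply Lemma 4 with $\tau=\tau_1$ and $L=L_1$. The error term is $O(1/\lambda)$. It therefore suffices to show that w.h.p. $g|_{V_1}$ becomes cyclic on multiplication by at most $b+1+\lambda^2$ of the remaining blocks.

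**Step 2: medium cycles.** Given $A$, $g|_{S_1}$ and the lengths of the medium cycles, their vertex sets are uniform disjoint subsets of $V_1$. A given medium cycle misses all the blocks with probability at most $e^{-rhL_1/n}=e^{-\Omega(\lambda)}$.

Reveal the points of this cycle in random order until one lies in a block. The probability that this block contains another point of $S_2$ is $O(\lambda h|S_2|/n)=O(\lambda^{-3})$. There are at most $\lambda^2$ medium cycles. So w.h.p. each of them meets a block that has exactly one point in $S_2$.

Choose one such block for each medium cycle. Their product $\tau_2$ opens $g|_{S_2}$ and moves $O(\lambda^3h)$ points. The expected number of blocks meeting $S_2$ is $O(r\lambda^{-3})$, so w.h.p. at least $r/4$ blocks of each sign lie in $V_2$.

Condition on $A$ and $g|_{S_1\cup S_2}$, and apply Lemma 4 with $\tau=\tau_2$ and $L=L_2$. The error term is $O(\lambda^{-2})$. It now suffices to show that w.h.p. $g_2=g|_{V_2}$ becomes cyclic on multiplication by at most $b+1$ blocks lying in $V_2$.

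**Step 3: long cycles.** Condition also on the cycle type of $g_2$. It has $q\le k$ cycles, all longer than $L_2$, and it is uniform in its conjugacy class. We may equivalently fix $g_2$ and relabel all the blocks by a single uniform permutation of $V_2$.

Let $\tau_0$ be the identity if $q$ is odd, and an odd block if $q$ is even. For a set $I$ of even blocks, let $\tau_I$ be the product of $\tau_0$ and the blocks in $I$, and let $s_I$ be the size of its support. For $|I|=b$, let $E_I$ be the event that $g_2\tau_I$ is cyclic. We apply the second moment method to the number $X$ of these events that occur.

The support of $\tau_I$ is a uniform set of at least $bh$ points. It misses some cycle of $g_2$ with probability at most $ke^{-bhL_2/n}=o(1)$. Given the support, $\tau_I$ is uniform in its conjugacy class on that set. Applying Lemma 5 to the permutation that $g_2$ induces there gives
$$\mathbb P(E_I)=\frac{2+o(1)}{s_I}\ge\frac1n .$$

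Now let $|I|=|J|=b$ and $|I\cap J|\le\log n$. Then $s_{I\cap J}=O(\lambda h\log n)=o(bh)$. Condition on the placement of $\tau_0$ and of the blocks in $I$, which determines $E_I$. The permutation $g_2\tau_{I\cap J}$ is now fixed, and it has at most $q+s_{I\cap J}=o(bh)$ cycles.

The product of the blocks in $J\setminus I$ has a support of size $(1-o(1))s_J$. Given this support, the product is still uniform in its conjugacy class on it. If the support misses a cycle of $g_2\tau_{I\cap J}$, then $E_J$ fails. Otherwise Lemma 5 applies. Hence, uniformly over such pairs,
$$\mathbb P(E_J\mid E_I)\le\frac{2+o(1)}{s_J}=(1+o(1))\,\mathbb P(E_J).$$

The fraction of pairs with $|I\cap J|>\log n$ is at most $(4b^2/r)^{\log n}=o(n^{-2})$. Since every $\mathbb P(E_I)\ge1/n$, these pairs contribute $o((\mathbb EX)^2)$ to $\mathbb EX^2$. Thus $\mathbb EX^2\le(1+o(1))(\mathbb EX)^2$, and $X>0$ w.h.p. This proves $(**)$.

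**Step 4: running time.** The cost changes of disjoint blocks add. By $(**)$, the optimal tour costs at most
$$c(M_1)+O(b\lambda\eta)=c(M_1)+O(\lambda^{15}n^{-3/2}\log^3n)\le c(M_1)+\Delta .$$
This is at most $c(M_F)+\Delta$ for every $F\in\mathcal F$. By (c), the algorithm takes at most $\exp(\lambda^{11}\log^2n)$ items from each list. There are at most $e^{5\log^2n}$ lists, so the theorem holds for exponential costs.

**Step 5: general costs.** Scale the costs so that $a=1$, which does not affect the algorithm. Let $C'$ have entries with density $f$, let $C$ have $\mathrm{Exp}(1)$ entries, and put $\theta=n^{-3/4}$.

Truncate an entry of each matrix at $\theta$. The squared Hellinger distance between the two truncated laws is
$$\int_0^\theta\big(\sqrt{f(x)}-e^{-x/2}\big)^2dx+O(\theta^4)=O(\theta^3).$$
Squared Hellinger distance is subadditive over independent coordinates, and $n^2\theta^3\to0$. So the two truncated matrices can be coupled to be equal w.h.p.

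By (5), all the sums $u_x+v_y$ are below $\theta/2$. After relabelling columns by $\sigma$, they are therefore lower bounds for the entries of both matrices, with equality on $g$. So in both matrices, an assignment that uses an entry of size at least $\theta$ costs at least $c(M)+\theta/2$. Every other assignment has the same cost in the two matrices.

The bound $c(M_1)+\Delta$ of Step 4 is below $c(M)+\theta/2$, by (6). Hence the algorithm forms the same family $\mathcal F$ for $C'$ as for $C$, and takes the same items from its lists. This proves Theorem 1. ∎

## 5. A remark on the earlier argument

The proof of Lemma 12 in [1], which bounds the number of non-basic edges, concerns exponential costs and a spanning tree $T^*\supseteq M$ of the complete bipartite graph. It asserts that w.h.p. every assignment within $\zeta\log^2n/n$ of the optimum has at most $\log^{2+o(1)}n$ edges outside $T^*$, where $\zeta>0$ is a constant.

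Proposition 2(d) contradicts this. Applying all $2r$ blocks raises the cost by at most $n^{-3/2+o(1)}$. Each block is an alternating cycle, so it uses an edge outside $T^*$. The resulting assignment has at least $2r\ge\log^4n$ such edges.

The difficulty appears to begin where [1] treats the optimal basis of the degenerate assignment LP as unique. Lemma 3 needs no uniqueness. Our algorithm also never searches a window of width $\log^2n/n$: after branching on the short cycles, a window of width $\Delta$ is enough.
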